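\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gdim}{gl.dim}
\DeclareMathOperator{\pdim}{pr.dim}
\DeclareMathOperator{\hgt}{ht}
\def\La{\Lambda}\def\Ga{\Gamma}\def\De{\Delta}
\def\mZ{\mathbb Z}\def\mN{\mathbb N}\def\mR{\mathbb R}
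\def\cQ{\mathscr Q}\def\cL{\mathscr L}\def\cR{\mathscr R}
\def\cD{\mathscr D}\def\cC{\mathscr C}\def\cE{\mathscr E}
\def\kA{\mathcal A}\def\kB{\mathcal B}\def\kM{\mathcal M}
\def\kN{\mathcal N}\def\kE{\mathcal E}\def\kV{\mathcal V}
\def\gP{\mathfrak p}\def\gA{\mathfrak a}
\def\op{^{\mathrm{op}}}
\def\rref{\mathsf{ref}\mbox{-}}
\def\lref{\mbox{-}\mathsf{ref}}
\def\GL{\mathrm{GL}}

\begin{document}

\title{Resolutions of toric and determinantal non-commutative schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Auslander, K\"onig and Iyama on endomorphism rings of finite global dimension from Krull dimensions zero and one to toric non-commutative schemes of any dimension. If a torus acts on an affine or projective scheme with finitely many orbits, every equivariant coherent module over every equivariant coherent algebra on it is a direct summand of a module whose endomorphism algebra has finite global dimension. Neither normality nor reducedness is required, and the characteristic is arbitrary. For positively graded rings the finiteness of the number of orbits is also necessary. In characteristic zero we obtain the same existence theorem for the spaces of matrices and of skew-symmetric matrices, and for the nilpotent cone of $\mathfrak{gl}_n$.
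\end{abstract}

\keywords{Non-commutative resolutions, minors, global dimension, toric schemes}
\subjclass[2020]{14A22, 16E10, 14M25}

\maketitle

\section{Introduction}

Let $A$ be a noetherian ring and $M$ be a finitely generated $A$-module. We call $M$ \emph{resolvable} if there is a finitely generated module $N$ such that
\[
 \gdim\End_A(M\oplus N)<\infty .
\]
If $A$ itself is resolvable, then $A=eBe$ for an idempotent $e$ of a ring $B$ of finite global dimension. Thus $A$ is a \emph{minor} of $B$ in the terminology of \citet{bdg}, and $B$ resolves the singularities of $A$. In low dimension such resolutions always exist.
\begin{enumerate}
\item Every artin algebra is resolvable \citep{aus,dr}. So is every module over it, by the theorem of \citet{iy1} which established the finiteness of representation dimension.
\item Every order in a semi-simple algebra over a complete discrete valuation ring is resolvable \citep{ko}, and so is every lattice over it \citep{iy2}. \citet[Theorem~8.2]{bdg} resolve in this way every reduced non-commutative curve.
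\end{enumerate}

From dimension two on there are obstructions. For instance, a resolvable complex normal surface singularity is rational \citep{ditv}. The positive results known to us concern particular modules over particular rings. Among them are modules of covariants for quotient singularities, including normal toric ones \citep{sv,fms}, normal crossings \citep{dfi} and certain syzygy modules \citep{dfi,syz}. The general resolutions of \citet{kl}, as well as the recent derived version of Iyama's theorem \citep{ha}, are differential graded.

We show that Iyama's theorem holds in full, for all algebras and all modules, in any dimension in the presence of enough symmetry. Throughout, $k$ is an algebraically closed field. An $R$-algebra is \emph{finite} if it is finitely generated as an $R$-module.

\begin{theorem}\label{toric}
Let $R$ be a finitely generated commutative $\mZ^n$-graded $k$-algebra. Consider the following conditions.
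\begin{enumerate}
\item The dimensions $\dim_kR_a$, $a\in\mZ^n$, are bounded. Equivalently, the torus $\mathbb G_m^n$ has finitely many orbits on $\Spec R$.
\item For every finite graded $R$-algebra $A$ and every finitely generated graded $A$-module $M$ there is a finitely generated graded $A$-module $N$ such that $\gdim\End_A(M\oplus N)<\infty$.
\item Every finite graded $R$-algebra is of the form $eBe$, where $B$ is a finite graded $R$-algebra of finite global dimension and $e\in B_0$ is an idempotent.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $R$ is positively graded, all three conditions are equivalent.
\end{theorem}

Here $\End_A$ is the ring of all endomorphisms, and the global dimension is the ungraded one. \emph{Positively graded} means that $R_0=k$ and some linear form is positive on all other degrees of $R$. The case $n=0$ of $(1)\Rightarrow(2)$ is Iyama's theorem for $k$-algebras. As far as we know, this implication is new already when $M=A$ is a non-normal toric ring or the quotient of a polynomial ring by an arbitrary monomial ideal, and when $M$ is an arbitrary $\mZ^n$-graded module over $k[x_1,\dots,x_n]$. It also covers tiled orders over polynomial rings. Corollary~\ref{proj} gives the version for projective non-commutative schemes.

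\begin{theorem}\label{matrices}
Let $\operatorname{char}k=0$, and let $(G,X)$ be one of the following:
\begin{enumerate}
\item $\GL_m\times\GL_n$ acting on the space of $m\times n$ matrices;
\item $\GL_n$ acting on the space of skew-symmetric $n\times n$ matrices;
\item $\GL_n$ acting by conjugation on a closed invariant subscheme of $\mathfrak{gl}_n$ supported on the nilpotent cone.
\end{enumerate}
Then every finitely generated equivariant module over every finite equivariant $k[X]$-algebra is resolvable, with an equivariant complement $N$.
\end{theorem}

In particular, all equivariant thickenings of determinantal and Pfaffian varieties are minors of finite algebras of finite global dimension.

Both results follow from Theorem~\ref{main}, whose hypothesis only involves birational classes of prime algebras. Its proof uses rejective subcategories in the sense of \citet{iy2} and, like that of \citet{kl}, an induction on the dimension. The difficulty is that the factor categories which appear in the induction are not module categories, so resolving an algebra of smaller dimension does not by itself produce $A$-modules. We therefore work with all \emph{noetherian categories with cokernels}, a class which is preserved by each step. The construction gives no useful bound on the global dimension, and the resolutions are not crepant in general.

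Section~\ref{s2} introduces these categories. In Section~\ref{s3} the problem is reduced to reflexive modules over orders. Section~\ref{s4} solves it for a class of maximal orders which we call models, and Section~\ref{s5} completes the induction. Theorems~\ref{toric} and~\ref{matrices} are deduced in Section~\ref{s6}.

\section{Reflective subcategories}\label{s2}

Let $G$ be a torus or, if $\operatorname{char}k=0$, a connected reductive group. In both cases taking invariants is exact. Let $R$ be a finitely generated commutative $k$-algebra with a rational $G$-action. A \emph{$G$-algebra} is a finite $R$-algebra with a compatible rational $G$-action. Modules over it are finitely generated and equivariant, and representations are finite dimensional. A \emph{free} module over $\La$ is a module $V\otimes\La$, where $V$ is a representation. The symbol $\Hom$ denotes all homomorphisms; those which commute with $G$ are called \emph{invariant}. We set $\dim\La=\dim R/\ann_R\La$, and $\dim0=-1$.

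\begin{definition}
\begin{enumerate}
\item A \emph{$G$-category} is an $R$-linear category $\cQ$ in which every $\Hom(M,N)$ is a finitely generated equivariant $R$-module and composition is equivariant. We require finite direct sums with invariant structure maps and, for each representation $V$, objects $V\otimes M$ with natural equivariant isomorphisms $\Hom(Y,V\otimes M)\simeq V\otimes\Hom(Y,M)$.
\item The \emph{dimension} of an object $M$ is $\dim\End M$. The object is \emph{regular} if $\gdim\End M<\infty$, and \emph{resolvable in} $\cQ$ if $M\oplus N$ is regular for some $N\in\cQ$. The category is \emph{resolvable} if all its objects are.
\end{enumerate}
\end{definition}

If we forget the action, $V\otimes M$ is a sum of copies of $M$. A subrepresentation $V\subseteq\Hom(M,N)$ defines invariant morphisms $V\otimes M\to N$ and $M\to V^*\otimes N$. The rings $\End M$ are noetherian, so their left and right global dimensions agree. Hence $\cQ$ is resolvable if and only if $\cQ\op$ is.

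Subcategories are full and closed under direct sums, the operations $V\otimes\_$ and invariant isomorphisms. For a subcategory $\cQ'$ we denote by $[\cQ']$ the ideal of morphisms which factor through its objects. The factor category $\cQ/[\cQ']$ is a $G$-category, and its invariant morphisms lift to invariant morphisms of $\cQ$.

The first lemma is well known; compare \citet{apt} and \citet[Lemma~5.1]{bdg}.

\begin{lemma}\label{ring}
Let $e$ be an idempotent of a ring $B$ and $\bar B=B/BeB$. If $l=\gdim eBe$, $m=\gdim\bar B$ and $p=\pdim_B\bar B$ are finite, then $\gdim B\le l+m+p+1$.
\end{lemma}
\begin{proof}
Let $M$ be a $B$-module and $P\to eM$ be a projective resolution over $eBe$ of length at most $l$. The complex $Be\otimes_{eBe}P$ consists of projective $B$-modules. The cone of its natural map to $M$ has cohomology in degrees from $-l-1$ to $0$, and this cohomology is annihilated by $e$. It remains to note that every $\bar B$-module has projective dimension at most $m+p$ over $B$.
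\end{proof}

\begin{lemma}\label{glue}
Let $\cQ'\subseteq\cQ$ be a subcategory and $M\in\cQ$. Suppose that there is a complex $C_r\to\dots\to C_0\to M$ with $C_j\in\cQ'$ such that
\[
 0\to\Hom(Y,C_r)\to\dots\to\Hom(Y,C_0)\to[\cQ'](Y,M)\to0
\]
is exact for all $Y\in\cQ$, or a complex $M\to C_0\to\dots\to C_r$ with the dual property. If $M$ is regular in $\cQ/[\cQ']$ and $\bigoplus_jC_j$ is resolvable in $\cQ'$, then $M$ is resolvable in $\cQ$.

Consequently, if every object has such a complex and both $\cQ'$ and $\cQ/[\cQ']$ are resolvable, so is $\cQ$.
\end{lemma}
\begin{proof}
Choose a regular $N\in\cQ'$ having $\bigoplus_jC_j$ as a direct summand. Let $B=\End(M\oplus N)$ and $e$ be the projection onto $N$. Then $BeB=[\cQ'](M\oplus N,M\oplus N)$, so $\bar B$ is the endomorphism ring of $M$ in $\cQ/[\cQ']$. The given sequence for $Y=M\oplus N$ yields a finite projective resolution of $\bar B$ over $B$. Now apply Lemma~\ref{ring}.
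\end{proof}

Monomorphisms, epimorphisms and universal properties always refer to all morphisms, not only to the invariant ones.

\begin{definition}
\begin{enumerate}
\item A $G$-category \emph{has cokernels} if every invariant morphism has a cokernel which is an invariant morphism. A finite composite of such cokernels is a \emph{quotient map}.
\item It is \emph{noetherian} if it has cokernels and in every sequence of quotient maps $M_0\to M_1\to M_2\to\cdots$ almost all maps are isomorphisms.
\item A subcategory $\cQ'$ is \emph{reflective} if for every $M\in\cQ$ there is an invariant epimorphism $\eta_M:M\to M'$ with $M'\in\cQ'$, the \emph{reflection}, through which every morphism from $M$ to an object of $\cQ'$ factors. It is \emph{strictly reflective} if all $\eta_M$ are quotient maps.
\end{enumerate}
\end{definition}

Modules over a $G$-algebra form a noetherian $G$-category. Our reflective subcategories are Iyama's left rejective ones. Lemma~\ref{glue} applies to them with the complex $M\to M'$.

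\begin{lemma}\label{factor}
Let $\cQ$ have cokernels and $\cQ'$ be reflective. Then $\cQ'$ and $\cQ/[\cQ']$ have cokernels. The cokernel of an invariant $f:M\to N$ in $\cQ/[\cQ']$ is the map $c:N\to C=N\sqcup_MM'$ to the pushout of $f$ and $\eta_M$. If $\cQ$ is noetherian and $\cQ'$ is strictly reflective, then $\cQ'$ and $\cQ/[\cQ']$ are noetherian.
\end{lemma}
\begin{proof}
Cokernels in $\cQ'$ are the reflections of cokernels in $\cQ$. The composite $cf$ factors through $M'$. If $gf\in[\cQ']$, then $gf$ factors through $\eta_M$, so $g$ factors through $c$. In particular, $\eta_N=wc$ for some $w:C\to N'$. If $uc\in[\cQ']$, then $uc=v\eta_N=vwc$ for some $v$. As $c$ is a pushout of an epimorphism, $u=vw\in[\cQ']$. Hence $c$ is a cokernel in the factor category.

A pushout of a quotient map is a quotient map. So in the strict case both kinds of cokernels are quotient maps of $\cQ$, which gives the last claim.
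\end{proof}

Let $\Sub X$ be the subcategory of objects admitting a monomorphism, not necessarily invariant, to a power $X^m$.

\begin{lemma}\label{image}
Let $\cQ$ be noetherian.
\begin{enumerate}
\item Let $q$ be a quotient map, $u$ be any monomorphism and $f$ be any morphism. If $uf$ factors through $q$, so does $f$.
\item Every invariant morphism is a quotient map followed by an invariant monomorphism.
\item $\Sub X$ is strictly reflective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $q$ is the cokernel of $g$, then $ufg=0$, so $fg=0$. The general case follows by induction, since cokernels are epimorphisms.

(2) If an invariant $f:M\to N$ is not a monomorphism, the kernel of some map $\Hom(Y,M)\to\Hom(Y,N)$ contains a non-zero representation. So $fg=0$ for a non-zero invariant $g$. Replace $M$ by $\Cok g$ and repeat. The process stops because $\cQ$ is noetherian.

(3) Let the representation $V$ generate the $R$-module $\Hom(M,X)$. Factor $M\to V^*\otimes X$ as in (2). The quotient map so obtained is the reflection by (1).
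\end{proof}

\section{Reduction to orders}\label{s3}

Let $S$ be the complement of the union of the minimal primes of $R$. The localization $R_S$ is artinian. \emph{Torsion} means $S$-torsion, and \emph{generically} means after localization at $S$. A $G$-category is \emph{torsion free} if all its $\Hom$-modules are. An \emph{order} is a torsion free $G$-algebra $\La$ such that $\La_S$ is semi-simple.

We denote by $\rref\La$ and $\La\lref$ the $G$-categories of right and of left \emph{reflexive} modules over an order $\La$. These are the modules with $L\simeq L^{**}$, where $L^*=\Hom_\La(L,\La)$. For any $L$ the map $L\to L^{**}$ is generically bijective, so all duals are reflexive. It follows that the reflexive modules are precisely the kernels of invariant maps of free modules, and that they are closed under kernels. The category $\rref\La$ has cokernels, namely $(\Cok f)^{**}$.

\begin{lemma}\label{unit}
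Let $\Phi$ be an additive endofunctor with torsion free values on the modules over an order, and let $u:\mathrm{id}\to\Phi$ be a natural transformation. If $u$ is bijective on free modules and generically bijective on all modules, it is bijective on reflexive modules.
\end{lemma}
\begin{proof}
Let $0\to L\to P_0\to P_1$ be exact with $P_0,P_1$ free. The map $\Phi L\to\Phi P_0\simeq P_0$ is generically injective, hence injective. Its image lies in $L$, and it is left inverse to $u_L$.
\end{proof}

\begin{lemma}\label{embed}
Let $\cQ$ be a torsion free $G$-category with cokernels, and suppose that $\La=\End M$ is an order. If $\rref\La$ is resolvable, then $M$ is resolvable in $\cQ$.
\end{lemma}
\begin{proof}
Set $h=\Hom(M,\_\,)$. For a right $\La$-module $L$ choose an invariant presentation $V_1\otimes\La\to V_0\otimes\La\to L\to0$. Let $tL$ be the cokernel of the corresponding morphism $\varphi:V_1\otimes M\to V_0\otimes M$. Then
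\[
 \Hom(tL,Y)\simeq\Hom_\La(L,hY),
\]
so $t$ is a functor left adjoint to $h$, and $t\La\simeq M$. Since $\La_S$ is semi-simple, generically there is $\psi$ with $\varphi\psi\varphi=\varphi$. So the cokernel of $\varphi$ is generically the splitting of the idempotent $1-\varphi\psi$, which is preserved by $h$. Hence the unit $L\to htL$ is generically bijective. By Lemma~\ref{unit} it is bijective on $\rref\La$, so $t$ is fully faithful there. Thus $\End(M\oplus tL)\simeq\End_\La(\La\oplus L)$ for $L\in\rref\La$.
\end{proof}

The next proof uses the radical chain of \citet{iy1}, in dual form, at the generic points.

\begin{proposition}\label{chain}
If $\rref\La$ is resolvable for every order $\La$, then every torsion free noetherian $G$-category $\cQ$ is resolvable.
\end{proposition}
\begin{proof}
Let $X_0\in\cQ$. Given $X_i$, let $J_i$ be the largest nilpotent ideal of $\End X_i$. It is $G$-stable, and $(J_i)_S$ is the radical of the artin algebra $(\End X_i)_S$. Choose a representation $V_i$ which generates $J_i$ over $R$. By Lemma~\ref{image} the associated morphism factors as
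\[
 X_i\xrightarrow{\ q_i\ }X_{i+1}\longrightarrow V_i^*\otimes X_i,
\]
where $q_i$ is a quotient map and the second arrow is a monomorphism. Every element of $J_i$ factors through $q_i$. If $X_i\ne0$, there is a non-zero endomorphism $a$ with $J_ia=0$, so $q_i$ is not an isomorphism. Hence $X_r=0$ for some $r$.

Put $\cQ_i=\Sub X_i$, so that $\cQ_{i+1}\subseteq\cQ_i$. Let $\cQ_S$ be the idempotent completion of the localization of $\cQ$. It is a Krull--Schmidt category. Passing to it preserves monomorphisms, epimorphisms and cokernels, and Lemma~\ref{image}\,(1) remains valid for $u$ and $f$ in $\cQ_S$. Below, $\add$ is taken in $\cQ_S$. We prove by descending induction on $i$:
\begin{equation}\label{claim}
 \text{every object of $\cQ$ which lies in $\add X_i$ is resolvable in $\cQ_i$.}
\end{equation}
This is trivial for $i=r$, and the case $i=0$ proves the proposition.

Fix $i<r$, and let $\eta_M:M\to M'$ be the reflection onto $\cQ_{i+1}$. Let $\cL\subseteq\cQ$ consist of the objects which lie in $\add(X_i\oplus X_{i+1})$. Clearing denominators shows that $\cL\subseteq\cQ_i$.

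As $J_i$ is an ideal, Lemma~\ref{image}\,(1) shows that every endomorphism of $X_i$ in $\cQ_S$ descends uniquely along $q_i$. So each indecomposable summand $U$ of $X_i$ in $\cQ_S$ gives a direct summand $q_U:U\to U_1$ of $q_i$, with $U_1\in\add X_{i+1}$. It has the following property:
\begin{equation}\label{almost}
 \parbox{0.8\textwidth}{if $Y\in\add(X_i\oplus X_{i+1})$, every $f:U\to Y$ either is a split monomorphism or factors through $q_U$.}
\end{equation}
Indeed, take a monomorphism $u:Y\to X_i^m$. If $f$ does not split, all components of $uf$ are in the radical. So $uf$ factors through $q_U$, and then so does $f$.

If $U\notin\add X_{i+1}$, then by \eqref{almost} every morphism $U\to X_{i+1}$ factors through $q_U$. By Lemma~\ref{image}\,(1) so does every morphism from $U$ to an object of $\cQ_{i+1}$. Therefore, for $M\in\cL$, the reflection $\eta_M$ is isomorphic in $\cQ_S$ to a direct sum of such maps $q_U$ and of the identity of an object of $\add X_{i+1}$. In particular, $M'\in\add X_{i+1}$.

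Let $\bar\cL$ be the image of $\cL$ in $\cQ_i/[\cQ_{i+1}]$. It has three properties.
\begin{enumerate}
\item \emph{$\bar\cL$ is torsion free.} Multiplication by $s\in S$ is a monomorphism in $\cQ$. So if $sf$ factors through the quotient map $\eta_M$, then $f$ does.
\item \emph{All endomorphism rings in $\bar\cL$ are orders.} Generically the objects of $\add X_{i+1}$ vanish in the factor category, and by \eqref{almost} so does the radical of $\add X_i$.
\item \emph{$\bar\cL$ has cokernels.} By Lemma~\ref{factor} it suffices to show that $N\sqcup_MM'\in\cL$ for $M,N\in\cL$. This can be checked in $\cQ_S$, where we push out along one map $q_U$ at a time. Let $Y\in\add(X_i\oplus X_{i+1})$ and $f:U\to Y$. If $f$ splits, so that $Y=U\oplus Y_0$, the pushout is $U_1\oplus Y_0$. Otherwise $f$ factors through the epimorphism $q_U$, and the pushout is $Y$.
\end{enumerate}

Now let $M\in\cQ$ lie in $\add X_i$. By Lemma~\ref{embed} there is $N\in\cL$ such that $M\oplus N$ is regular in $\cQ_i/[\cQ_{i+1}]$. Its reflection lies in $\add X_{i+1}$, so is resolvable in $\cQ_{i+1}$ by induction. Lemma~\ref{glue} gives \eqref{claim}.
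\end{proof}

\section{Models}\label{s4}

Recall that a prime algebra $\De$, finite over its normal centre $O$, is a \emph{non-singular order} if $\De_\gP$ is a maximal Cohen--Macaulay $O_\gP$-module and $\gdim\De_\gP=\hgt\gP$ for all $\gP\in\Spec O$.

\begin{definition}\label{model}
A \emph{model} is a prime $G$-algebra $\Ga$ which is a maximal order over its normal centre and is of one of the following types.
\begin{enumerate}
\item[(a)] $\Ga=O^K$, where $1\to K\to\tilde G\to G\to1$ is an extension of group schemes, $\tilde G$ acts on $O$, and either
\begin{enumerate}
\item[(a1)] $\tilde G$ is diagonalizable, $O=k[x_1,\dots,x_r,t_1^{\pm1},\dots,t_s^{\pm1}]$, all variables are semi-invariant and $K$ fixes the $t_j$; or
\item[(a2)] $\operatorname{char}k=0$, $K$ is connected reductive and $O$ is the ring of polynomial functions on a representation of $\tilde G=G\times K$.
\end{enumerate}
In both cases we require that $\Spec O\to\Spec\Ga$ be a $K$-torsor over an open subset whose preimage has complement of codimension at least $2$.
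\item[(b)] $\Ga$ is a non-singular order.
\item[(c)] $G$ is a torus and $\Ga$ is obtained from a model of type (a) by replacing the product of homogeneous elements $x,y$ by $\sigma(\deg x,\deg y)\,xy$, where $\sigma$ is a bicharacter. The $R$-module structure is not changed.
\end{enumerate}
\end{definition}

A maximal order is reflexive over its centre and hereditary in codimension one \citep{ag}. So a module over it is reflexive if and only if it is reflexive over the centre.

The following lemma is due to \citet{sv}. We include a variant of their argument for diagonalizable groups, since we need this case in every characteristic.

\begin{lemma}\label{window}
In case \textup{(a)}, for every representation $U_0$ of $K$ there is a representation $U$ of $\tilde G$ which contains all irreducible $K$-summands of $U_0$ and satisfies $\gdim\End_O(U\otimes O)^K<\infty$.
\end{lemma}
\begin{proof}
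In case (a2), Theorem~1.5.1 of \citet{sv} gives finite global dimension when $U$ is the sum of the irreducible $K$-modules with highest weights in $-\bar\rho+\Sigma+\Omega$. Here $\bar\rho$ is the half sum of the positive roots, $\Sigma$ is a fixed zonotope containing $0$, and $\Omega$ is any compact convex set invariant under the Weyl group. Take a large ball for $\Omega$.

In case (a1) every character of $K$ extends to $\tilde G$, and we can assume that $s=0$. Grade $O$ by the character group $\Xi$ of $K$. Let $\beta_i=\deg x_i$ and $P_\chi=O(\chi)$. Fix a Euclidean structure on $\Xi\otimes\mR$. Let $\delta(\chi)$ be the distance from $0$ to the zonotope $\Sigma_\chi=\chi-\sum_i[0,1]\beta_i$. Each set $\{\chi\mid\delta(\chi)\le c\}$ is finite. Fix $c\ge0$ and put
\[
 P=\bigoplus_{\delta(\mu)\le c}P_\mu,\qquad h=\Hom_O(P,\_\,)^K,\qquad B=hP .
\]
It suffices to show that $\gdim B<\infty$.

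We prove by induction on $\delta(\chi)$ that $\pdim_BhP_\chi<\infty$. Let $\delta(\chi)>c$, let $p\in\Sigma_\chi$ be the point nearest to $0$, and put $I=\{i\mid\langle p,\beta_i\rangle>0\}$. The form $\langle p,\_\,\rangle$ attains its minimum on $\Sigma_\chi$ at $p$. If $\delta(\mu)\le c$, take $p'\in\Sigma_\mu$ with $|p'|<|p|$. Then $p'+\chi-\mu\in\Sigma_\chi$, whence $\langle p,\chi-\mu\rangle>0$. So $O/(x_i\mid i\in I)$ vanishes in degree $\chi-\mu$. Therefore $h$ turns the Koszul complex of $P_\chi$ on the $x_i$, $i\in I$, into an exact sequence. Its other terms are sums of modules $hP_{\chi'}$, where $\chi'=\chi-\sum_{j\in J}\beta_j$ and $\emptyset\ne J\subseteq I$. In an expression $p=\chi-\sum_ia_i\beta_i$ with $a_i\in[0,1]$ we have $a_i=1$ for $i\in I$. Hence $\Sigma_{\chi'}$ contains $p-\varepsilon\beta_j$ for $j\in J$ and small $\varepsilon>0$. So $\delta(\chi')<\delta(\chi)$, which completes the induction.

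The algebra $B$ is $\mN$-graded by the total degree, and $B_0$ is semi-simple. The Koszul complex on all the variables now shows that $\pdim_BB_0<\infty$, so $\gdim B<\infty$.
\end{proof}

We denote by $(\mathrm H_d)$ the following statement, which will be the induction hypothesis:
\begin{center}
\emph{every object of dimension less than $d$ in a noetherian $G$-category is resolvable.}
\end{center}
The modules $D_T$ in the next proof go back to \citet{ab}. The idea of passing from stable categories to modules with smaller support also appears in \citet{syz}.

\begin{proposition}\label{reflexive}
Assume $(\mathrm H_d)$. If $\Ga$ is a model and $\dim\Ga\le d$, then $\Ga\lref$ is resolvable.
\end{proposition}
\begin{proof}
Type (c) reduces to type (a). Twisting by $\sigma$ is an equivalence of the categories of graded modules. It preserves free modules, hence also reflexive ones, and it changes each endomorphism ring by a twist. So it preserves the graded global dimension of this ring. Finally, a $\mZ^n$-graded ring has finite global dimension if and only if it has finite graded global dimension. Indeed, any module $L$ has a Koszul resolution of length $n$ by sums of copies of the graded module $L\otimes k[\mZ^n]$.

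We treat the types (a) and (b) together. Set $\De=O$ in case (a). In case (b) set $\De=\Ga$, $K=1$, $\tilde G=G$, and let $O$ be the centre of $\Ga$. In both cases $\De$ is a non-singular order. Let $\cR$ be the $G$-category of $\tilde G$-equivariant reflexive left $\De$-modules with the morphisms $\Hom_\De(M,N)^K$. The functor $M\mapsto M^K$ is an equivalence $\cR\simeq\Ga\lref$. In case (a) this is descent along the torsor of Definition~\ref{model}. The complement of its base also has codimension at least $2$, since the preimage of a divisor contains a divisor.

We use two facts, in which codimensions are taken in $\Spec O$.
\begin{enumerate}
\item[(i)] If the support of $T$ has codimension at least $c$, then $\Ext^j_\De(T,\De)=0$ for $j<c$. Indeed, $\ann_OT$ contains a $\De$-regular sequence of length $c$ unless $T=0$.
\item[(ii)] If $M$ is reflexive and $i\ge1$, the support of $\Ext^i_\De(M,\De)$ has codimension at least $i+2$. Indeed, $M$ is a second syzygy, so $\pdim M_\gP\le\max(\hgt\gP-2,0)$.
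\end{enumerate}
Let $\cR_i\subseteq\cR$ consist of the modules with $\Ext^j_\De(M,\De)=0$ for $1\le j\le i$. Then $\cR_0=\cR$. For large $i$ the category $\cR_i$ consists of the projective modules. It is then resolvable: this is obvious in case (b) and follows from Lemma~\ref{window} in case (a). So it remains to show that $\cR_{i-1}$ is resolvable if $\cR_i$ is, where $i\ge1$. Put $E=\Ext^i_\De(\_\,,\De)$.

Let $T$ be an equivariant right $\De$-module whose support has codimension at least $i+2$, and let $Q_\bullet\to T$ be an equivariant free resolution. By (i) the sequence $0\to Q_0^*\to\dots\to Q_{i+2}^*$ is exact. Hence $D_T=\Cok(Q_{i-1}^*\to Q_i^*)$ is reflexive and has the free resolution
\begin{equation}\label{res}
 0\to Q_0^*\to\dots\to Q_i^*\to D_T\to0 .
\end{equation}
So $D_T\in\cR_{i-1}$ and $E(D_T)=T$. Let $Y\in\cR_{i-1}$. Dimension shifting along \eqref{res} identifies the cokernel of $\Hom_\De(Y,Q_i^*)\to\Hom_\De(Y,D_T)$ with
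\[
 \Ker\bigl(\Ext^i_\De(Y,Q_0^*)\to\Ext^i_\De(Y,Q_1^*)\bigr)=\Hom_\De(T,E(Y)).
\]
The identification is natural in $Y$. Applying it to $Y=D_T$, we see that it is induced, up to sign, by $E$. Thus we have an exact sequence
\begin{equation}\label{key}
 \Hom_\De(Y,Q_i^*)\to\Hom_\De(Y,D_T)\xrightarrow{\ E\ }\Hom_\De(T,E(Y))\to0 .
\end{equation}
It stays exact on invariants of $K$ and of $\tilde G$.

Let $M\in\cR_{i-1}$ and let $T\subseteq E(M)$ be a $\tilde G$-stable submodule. By (ii) the construction applies to $T$. By \eqref{key} there is an invariant $g:M\to D_T$ such that $E(g)$ is the inclusion of $T$. Define $M_T$ by the exact sequence
\[
 0\to M_T\to M\oplus Q_i^*\to D_T\to0 .
\]
The long exact sequence of $\Ext$ shows that $M_T\in\cR_{i-1}$ and $E(M_T)=E(M)/T$. Again by \eqref{key},
\begin{equation}\label{lift}
 f:Y\to M\text{ in $\cR_{i-1}$ lifts to $M_T$ if and only if }E(f)(T)=0 .
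\end{equation}

First take $T=E(M)$. Then $M_T\in\cR_i$. So $[\cR_i](Y,M)$ consists of the morphisms $f$ with $E(f)=0$, and it is the image of $\Hom(Y,M_T)$. The kernel of $M_T\to M$ is the first syzygy in \eqref{res}. Since $Y\in\cR_{i-1}$, its resolution by $Q_0^*,\dots,Q_{i-1}^*$ stays exact under $\Hom(Y,\_\,)$. Hence
\[
 Q_0^*\to\dots\to Q_{i-1}^*\to M_T\to M
\]
is a complex as in Lemma~\ref{glue} for the subcategory $\cR_i\subseteq\cR_{i-1}$.

Now consider $\cC=\cR_{i-1}/[\cR_i]$, on which $E$ is faithful. Let $f:M\to N$ be invariant and $T$ be the image of $E(f)$. The map $M_T\to M$ is a monomorphism in $\cC$, because $E(M)\to E(M_T)$ is surjective. By \eqref{lift} it is the kernel of $f$ in $\cC$. It is an isomorphism in $\cC$ if $T=0$, and otherwise $E(M_T)$ is a proper quotient of the noetherian module $E(M)$. So $\cC\op$ is a noetherian $G$-category.

The ring of fractions of $\Ga$ is simple. So for each $\Ga$-module there is an element of $R\setminus\ann_R\Ga$ whose action on this module factors through a free module. Hence all objects of $\cC$ have dimension less than $d$. By $(\mathrm H_d)$ the category $\cC$ is resolvable, and Lemma~\ref{glue} finishes the proof.
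\end{proof}

\section{Existence of resolutions}\label{s5}

Let $\La$ and $\Ga$ be prime $G$-algebras with the same annihilator $\gP$ in $R$. We call them \emph{birational} if there is an equivariant $\La$-$\Ga$-bimodule $W$, central and finitely generated over $R$, such that $W_\gP$ is an invertible $\La_\gP$-$\Ga_\gP$-bimodule.

\begin{theorem}\label{main}
Suppose that every prime $G$-algebra over $R$ is birational to a model. Then every noetherian $G$-category over $R$ is resolvable. In particular, for every module $M$ over a $G$-algebra $A$ there is an equivariant module $N$ such that $\gdim\End_A(M\oplus N)<\infty$.
\end{theorem}

The remaining step is the passage from an order to a model. It plays the role of the chain of over-rings in \citet{ko} and \citet{bdg}.

\begin{proposition}\label{conductor}
Assume the hypothesis of Theorem~\ref{main} and $(\mathrm H_d)$, where $d=\dim R$. Then $\rref\La$ is resolvable for every order $\La$.
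\end{proposition}
\begin{proof}
The minimal primes of $\La$ are $G$-stable, since $G$ is connected. Apply the hypothesis to the corresponding quotients of $\La$. We obtain a product of models $\Ga$, with centre $Z$, and a $\La$-$\Ga$-bimodule $W$ which is generically invertible.

Let $F_0$ be the dual of the left $\La$-module $W$. It is a generically invertible $\Ga$-$\La$-bimodule and belongs to $\rref\La$. Let $F\subseteq(F_0)_S$ be its reflexive hull over $Z$, which is again a bimodule. The ideal $\gA=\ann_Z(F/F_0)$ lies in no prime of height at most one. So
\[
 F=\{x\in(F_0)_S\mid\gA x\subseteq F_0\}\simeq\Hom_Z(\gA,F_0).
\]
Thus $F$ is the kernel of a map between sums of copies of $F_0$, and $F\in\rref\La$. The ring $\End_\La F$ is finite over $R$ and lies between $\Ga$ and $\Ga_S$. As $\Ga$ is maximal, $\End_\La F=\Ga$.

Consider the contravariant functors
\[
 \mathsf D=\Hom_\Ga(\_\,,F):\Ga\lref\to\rref\La,\qquad
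 \mathsf D'=\Hom_\La(\_\,,F):\rref\La\to\Ga\lref .
\]
Their values are reflexive, being kernels of maps between sums of copies of $F$. There is a natural isomorphism
\begin{equation}\label{adj}
 \Hom_\La(N,\mathsf DL)\simeq\Hom_\Ga(L,\mathsf D'N),
\end{equation}
and both $L\to\mathsf D'\mathsf DL$ and $\eta_N:N\to N'=\mathsf D\mathsf D'N$ are generically bijective. By Lemma~\ref{unit} the first map is bijective. So $\mathsf D$ is a duality between $\Ga\lref$ and a subcategory $\cE\subseteq\rref\La$, and $\cE$ is resolvable by Proposition~\ref{reflexive}. The map $\eta_N$ is an epimorphism in $\rref\La$, since reflexive modules are torsion free. By \eqref{adj} every morphism $N\to\mathsf DL$ factors through it. Hence $\cE$ is reflective.

It need not be strictly reflective, but the factor category $\cC=(\rref\La)/[\cE]$ is still noetherian. By Lemma~\ref{factor} a cokernel in $\cC$ is a pushout $c:N\to C$ of some $\eta_M$, and $\eta_N=wc$ for a morphism $w:C\to N'$. Both $c$ and $w$ are generically bijective, hence injective. Since $c$ is an epimorphism, $w$ is the reflection of $C$. So every sequence of cokernels in $\cC$ starting at $N$ is isomorphic to an ascending chain of submodules
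\[
 N\subseteq C_1\subseteq C_2\subseteq\dots\subseteq N',
\]
and such a chain stabilizes.

As $\eta_N$ is generically bijective, the identity of $N$ in $\cC$ is annihilated by an element of $S$. So all objects of $\cC$ have dimension less than $d$. Now apply $(\mathrm H_d)$ and Lemma~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement $(\mathrm H_0)$ is trivial. Assume $(\mathrm H_d)$, and let $X$ be an object of dimension $d$ in a noetherian $G$-category $\cQ$. The objects annihilated by $\ann_R\End X$ form a noetherian subcategory. Replacing $\cQ$ by it and $R$ by $R/\ann_R\End X$, we can assume that $\dim R=d$.

Let $\cQ'$ consist of the objects $M$ such that $\Hom(Y,M)$ is torsion free for all $Y$. If $M\notin\cQ'$, there is a non-zero invariant torsion morphism $g$ with target $M$. Every morphism from $M$ to an object of $\cQ'$ factors through $\Cok g$. Replace $M$ by $\Cok g$ and repeat. As $\cQ$ is noetherian, we reach an object of $\cQ'$. So $\cQ'$ is strictly reflective, and the reflections are generically isomorphisms.

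By Lemma~\ref{factor} both $\cQ'$ and $\cQ/[\cQ']$ are noetherian. All objects of the latter have dimension less than $d$, so it is resolvable. The former is torsion free, so it is resolvable by Propositions~\ref{chain} and~\ref{conductor}. By Lemma~\ref{glue} the object $X$ is resolvable. This proves $(\mathrm H_{d+1})$.
\end{proof}

\section{Toric schemes and spaces of matrices}\label{s6}

\subsection{Toric schemes}

Here $G=\mathbb G_m^n$. For a homogeneous prime $\gP$, inverting the non-zero homogeneous elements of $R/\gP$ gives a group algebra $F_\gP[L_\gP]$, where $F_\gP$ is a field and $L_\gP\subseteq\mZ^n$.

Both forms of condition (1) of Theorem~\ref{toric} say that $F_\gP=k$ for all $\gP$. Indeed, $F_\gP=k$ means that $\Spec R/\gP$ has a dense orbit, and it implies that all components of $R/\gP$ have dimension at most one. Moreover, $R$ has a finite filtration by shifts of such quotients. If, on the contrary, $u/v\in F_\gP\setminus k$, then the elements $u^jv^{m-j}$, $0\le j\le m$, have the same degree and are linearly independent.

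\begin{proof}[Proof of Theorem~\ref{toric}]
$(1)\Rightarrow(2)$. We check the hypothesis of Theorem~\ref{main}. Let $\La$ be a prime $G$-algebra and $\gP=\ann_R\La$. The algebra $\La\otimes_Rk[L_\gP]$ is prime and graded artinian. So it equals $\End_DV$ for a graded division algebra $D$ and a graded right $D$-module $V$ of finite rank. Since $\dim_kD_0<\infty$, we have $D_0=k$. Thus $D$ is a twisted group algebra of a lattice $L\subseteq\mZ^n$ which contains $L_\gP$ with finite index. Its commutator form is an alternating bicharacter of $L/L_\gP$, so it can be written as $\sigma(a,b)/\sigma(b,a)$ for a bicharacter $\sigma$ of this finite group. Hence $D$ is the twist of $k[L]$ by $\sigma$. It is a domain and an Azumaya algebra over its centre. As $k^\times$ is divisible, $\sigma$ extends to $\mZ^n$.

Let $C$ be the real cone generated by the degrees of $R/\gP$, and let $\ell_1,\dots,\ell_r:L\to\mZ$ be the primitive forms defining its facets. Put
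\[
 \Ga=\bigoplus_{a\in L\cap C}D_a .
\]
This is a prime $G$-algebra whose centre is a normal semigroup ring. It is birational to $\La$: take for $W\subseteq V$ the bimodule generated by a homogeneous basis of $V$. It is also maximal. Indeed, a larger order is contained in $D$, because $D$ is Azumaya. If $x\in D\setminus\Ga$, the least value of some $\ell_j$ on the degrees occurring in $x^m$ tends to $-\infty$ as $m\to\infty$. So $x$ lies in no order.

Finally, $\Ga$ is the twist of $k[L\cap C]$, and the latter ring is a model of type (a1) by the construction of \citet{cox}. Namely, choose a projection of $L$ onto $L''=L\cap C\cap(-C)$. Together with the $\ell_j$ it embeds $L$ into $\tilde L=\mZ^r\oplus L''$. Let $O=k[\mN^r\oplus L'']$, and let $K$ and $\tilde G$ have the character groups $\tilde L/L$ and $\mZ^n\oplus_L\tilde L$. Then $O^K=k[L\cap C]$. The quotient map is a torsor over the union of the orbits of codimension at most one. The preimage of this union is the set where at most one $x_j$ vanishes.

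$(2)\Rightarrow(3)$. Take $M=A$ and $B=\End_A(A\oplus N)\op$.

$(3)\Rightarrow(1)$ for positively graded $R$. We use the Grothendieck group, as in \citet{ditv}. Suppose that $F_\gP\ne k$ for some $\gP$. Choose a finite extension $F$ of $F_\gP$ which contains the function field of an elliptic curve $E$. Let $A$ be the integral closure of $R/\gP$ in $F[L_\gP]$. It is a finite graded $R$-algebra. For a suitable homogeneous $f$ we have $A_f=A'[L_\gP]$, where $A'$ is a smooth affine domain with field of fractions $F$.

Assume that $A=eBe$ as in (3). Since $\dim_kB_0<\infty$, there are only finitely many indecomposable graded projective $B$-modules up to shift. So the Grothendieck group of graded $B$-modules is finitely generated over $\mZ[\mZ^n]$. The functor $M\mapsto(eM)_f$ is exact and essentially surjective, so the same holds for $A_f$. Taking coinvariants of the shifts, we see that the Grothendieck group of $A'$ is finitely generated. Hence so is $\Pic A'$.

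Let $Y$ be a normal projective model of $F$ with a surjective morphism $Y\to E$. It has an open subset in common with $\Spec A'$, so its class group is finitely generated. The map $\Pic^0E\to\Pic Y$ has finite kernel, as one sees by restricting to a curve which dominates $E$ and taking norms. This is impossible, because $\Pic^0E$ is infinite and divisible.
\end{proof}

\begin{corollary}\label{proj}
Let a torus act linearly on a projective space, and let $X$ be a closed invariant subscheme with finitely many orbits. Let $\kA$ be an equivariant coherent $\mathcal O_X$-algebra and $\kM$ be an equivariant coherent $\kA$-module. Then there is a coherent $\kA$-module $\kN$ such that the stalks of
\[
 \kB=\mathcal E\!\mathit{nd}_\kA(\kA\oplus\kM\oplus\kN)\op
\]
have bounded global dimension. The non-commutative scheme $(X,\kA)$ is a minor of $(X,\kB)$. The derived category $\cD\kA$ of quasi-coherent $\kA$-modules is a bilocalization of $\cD\kB$, and the perfect complexes over $\kA$ embed fully faithfully into $\cD^b(\operatorname{coh}\kB)$.
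\end{corollary}
\begin{proof}
The product of the torus with $\mathbb G_m$ has finitely many orbits on the affine cone over $X$. Put $A=\bigoplus_{m\ge0}H^0(X,\kA(m))$, and define $M$ from $\kM$ in the same way. Theorem~\ref{toric} gives a graded module $N$ such that $B=\End_A(A\oplus M\oplus N)\op$ has finite global dimension. Let $\kN$ be the sheaf associated with $N$. For a linear form $f$ we have $B_f=\kB(X_f)[f^{\pm1}]$, so $\gdim\kB(X_f)\le\gdim B$. The claims about derived categories hold for every minor of a noetherian non-commutative scheme \citep[Theorem~4.5 and Example~4.7]{bdg}.
\end{proof}

\subsection{Spaces of matrices}

Now let $\operatorname{char}k=0$. Recall that every central extension by $\mathbb G_m$ of a connected linear algebraic group $H$ with $\Pic H=0$ splits.

\begin{proposition}\label{orbits}
Suppose that $G$ has finitely many orbits on $\Spec R$ and that every orbit $G/H$ has the following properties.
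\begin{enumerate}
\item $H$ is connected and $\Pic H=0$.
\item If $\Spec Z$ is the normalization of the orbit closure, there is a non-zero equivariant reflexive $Z$-module $M$ such that $\End_ZM$ is a model.
\end{enumerate}
Then every prime $G$-algebra is birational to a model.
\end{proposition}
\begin{proof}
The support of a prime $G$-algebra $\La$ is the closure of an orbit $G/H$. Over this orbit $\La$ is a homogeneous bundle of algebras. The radical and the central idempotents of the fibre are $H$-stable. As $\La$ is prime, the fibre is a matrix algebra $\End_kV$. By (1) the action $H\to\mathrm{PGL}(V)$ lifts to $\GL(V)$. So over $G/H$ the algebra $\La$ is the endomorphism algebra of a homogeneous vector bundle $\kV$. The orbit is quasi-affine, so some representation in $H^0(G/H,\kV\otimes M^\vee)$ spans the generic fibre. The $\La$-$\End_ZM$-bimodule generated by it is the required $W$.
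\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrices}]
We check the conditions of Proposition~\ref{orbits} and apply Theorem~\ref{main}. In cases (1) and (3) each stabilizer is the group of units of a finite dimensional algebra, so it is open in an affine space. In case (2) it is an extension of $\mathrm{Sp}_{2r}\times\GL_{n-2r}$ by a unipotent group. So the first condition holds.

In cases (1) and (2) we take $M=Z$. If the orbit is zero or dense, $Z$ is a polynomial ring. Otherwise we use the first fundamental theorem of invariant theory. The matrices of rank at most $r<\min(m,n)$ form the quotient of $\mathrm{Mat}_{m\times r}\times\mathrm{Mat}_{r\times n}$ by $K=\GL_r$. The skew-symmetric matrices of rank at most $2r<n$ form the quotient of $\mathrm{Mat}_{2r\times n}$ by $K=\mathrm{Sp}_{2r}$. The preimage of the open orbit consists of the matrices, or pairs of matrices, of maximal rank, and it is a $K$-torsor over this orbit. Its complement has codimension $\min(m,n)-r+1\ge2$, respectively $n-2r+1\ge2$. So $Z$ is a model of type (a2).

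In case (3) the ring $Z$ is Gorenstein and $\Spec Z$ has a $G\times\mathbb G_m$-equivariant symplectic resolution $Y$, the cotangent bundle of a partial flag variety. By \citet{kal} the variety $Y$ carries a $\mathbb G_m$-equivariant tilting bundle $\kE$.

This bundle can be made $G$-equivariant by the usual rigidity argument. Let $\kE_1$ be an indecomposable $\mathbb G_m$-equivariant summand of $\kE$. As $\Ext^1(\kE_1,\kE_1)=0$, there is a $\mathbb G_m$-equivariant isomorphism $g^*\kE_1\simeq\kE_1$ for all $g$ near the identity, hence for all $g\in G$. The pairs formed by $g$ and such an isomorphism give an algebraic extension of $G$ by the product of $\mathbb G_m$ and a unipotent group. It splits by Levi's theorem and because $\Pic\GL_n=0$.

The algebra $\Ga=\End_Y\kE$ has finite global dimension, since $\kE$ is tilting. It is maximal Cohen--Macaulay over $Z$ by Grothendieck duality, since $\omega_Y$ is trivial. Hence $\Ga=\End_ZM$, where $M$ is the reflexive hull of $H^0(Y,\kE)$, and $\Ga$ is a maximal order. Over a normal Gorenstein domain, a maximal Cohen--Macaulay endomorphism ring of a reflexive module is a non-singular order as soon as its global dimension is finite \citep[Lemma~4.2]{vdb}. So $\Ga$ is a model of type (b).
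\end{proof}

\end{document}
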